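\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\AL}{\mathcal A}
\newcommand{\TL}{\mathcal T}
\newcommand{\ML}{\mathcal M}
\newcommand{\KL}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\intM}{intM}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\graph}{graph}

\title{The exact range of the Palais--Smale condition\\ for knot energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive linear combinations of O'Hara's energies $E^{\alpha,p}$, tangent-point energies $\TP^{(p,q)}$ and integral Menger curvatures $\intM^{(p,q)}$ in their whole self-repulsive range, with or without bending terms. We show that such a combination satisfies the Palais--Smale condition on the manifold of arclength parametrized knots if and only if it is not scale-invariant. This removes the Hilbert space hypothesis and the parameter restrictions from the theorems of Freches, Schumacher, Steenebr\"ugge and von der Mosel. It also proves their conjecture on the sum of the bending energy and a scale-invariant knot energy. For scale-invariant combinations the condition fails in every knot class at every level from the infimum upwards. Finally, we prove the Palais--Smale condition for tangent-point energies of submanifolds of any dimension and codimension, in the whole range above scale-invariance.
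\end{abstract}

\section{Introduction}

\subsection{The Palais--Smale condition}
Let $\ML$ be a submanifold of a Banach space and $E\in C^1(\ML)$. One calls $(x_k)_k\subset\ML$ a \emph{(PS)-sequence} if $E(x_k)$ stays bounded and $\|DE(x_k)\|_{(T_{x_k}\ML)^*}\to0$. It has \emph{level} $c$ if $E(x_k)\to c$. The \emph{(PS)-condition} asks that each such sequence subconverge in $\ML$. This is the compactness that turns minimax values into critical values.

For self-repulsive energies of knots the condition was first verified by Freches, Schumacher, Steenebr\"ugge and von der Mosel \cite{FSSM}. D\"ohrer and Freches \cite{DF} built on that work to prove convergence of a gradient flow. The method of \cite{FSSM} needs a Hilbert space on which the differential is a coercive bilinear form up to terms of lower order. This excludes the classical tangent-point energies and the classical integral Menger curvatures, whose gradient flows were studied in Banach spaces in \cite{MSM}. Here we decide the question for all self-repulsive members of the three usual families.

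\subsection{The energies and their spaces}
Let $n\ge2$ and $\T=\R/\mathbb Z$. For a regular injective curve $\gamma\in C^1(\T,\R^n)$ with intrinsic distance $d_\gamma$ put
\begin{align*}
E^{\alpha,p}(\gamma)&=\iint\big(|x-y|^{-\alpha}-d_\gamma(x,y)^{-\alpha}\big)^p,\\
\TP^{(p,q)}(\gamma)&=\iint\frac{\dist(y,x+T_x\gamma)^q}{|x-y|^p},\\
\intM^{(p,q)}(\gamma)&=\iiint\frac{|(y-x)\wedge(z-x)|^q}{(|x-y|\,|y-z|\,|z-x|)^p}.
\end{align*}
All parameters are positive, and all integrals are taken over the curve with respect to arclength. The first family is due to O'Hara \cite{OH}. The other two were introduced by Blatt and Reiter \cite{BRa,BRb} and extend the classical energies $\TP^{(2q,q)}$ and $\intM^{(p,p)}$ proposed in \cite{GM}. Following \cite{Bl12,BRa,BRb}, one associates with each energy the space $W^{1+s,\rho}$ given in this table.
\[
\begin{array}{c|c|c}
\text{energy}&(s,\rho)&\text{range }\ 1/\rho\le s<1\\ \hline
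E^{\alpha,p}&\big(\frac{\alpha p-1}{2p},\,2p\big)&2\le\alpha p<2p+1\\[3pt]
\TP^{(p,q)}&\big(\frac{p-q-1}{q},\,q\big)&q+2\le p<2q+1\\[3pt]
\intM^{(p,q)}&\big(\frac{3p-2q-2}{q},\,q\big)&\frac23q+1\le p<q+\frac23
\end{array}
\]
By a \emph{knot energy} we mean one of these functionals in the stated range, which forces $\rho>1$. This is the whole self-repulsive range: for $s\ge1$ the round circle has infinite energy, and for $s<\min\{1,1/\rho\}$ a transversal double point has finite energy. A \emph{bending energy} is $E_{\rm b}^\rho=\frac12\int|\text{curvature}|^\rho$ with $\rho>1$; for it we set $s=1$, and we write $E_{\rm b}=E_{\rm b}^2$. Each of these energies is homogeneous of degree $1-s\rho$, so it is \emph{scale-invariant} exactly if $s\rho=1$.

A \emph{total energy} is a finite sum
\[
\TL=\sum_j\theta_jF_j,\qquad\theta_j>0,
\]
of knot energies and bending energies that contains at least one knot energy. Let $(s_j,\rho_j)$ be the exponents of $F_j$. For $s<1$ and $\delta\in(0,1]$ set
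\[
[f]_{s,\rho;\delta}^\rho=\int_0^\delta\!\!\int_\T|f(u+\ell)-f(u)|^\rho\,\frac{du\,d\ell}{\ell^{1+s\rho}},\qquad [f]_{s,\rho}=[f]_{s,\rho;1/2},
\]
and let $[f]_{1,\rho}=\|f'\|_{L^\rho}$. We write $[f]_\delta$ and $[f]$ when the exponents are clear. Let $X$ be the Banach space of continuous functions on $\T$ with finite norm
\[
\|f\|_X=\|f\|_\infty+\sum_j[f]_{s_j,\rho_j}.
\]
We work on the Banach manifold
\[
\AL=\{\gamma\in C^1(\T,\R^n):\ \gamma'\in X,\ |\gamma'|=1,\ \gamma(0)=0,\ \gamma\text{ injective}\},
\]
and we measure a variation $h$ by $\|h'\|_X$. In the cases treated in \cite{FSSM} this is the manifold used there, with an equivalent norm. The connected components of $\AL$ play the role of knot classes.

\subsection{Main results}

\begin{theorem}[Range of the (PS)-condition]\label{thm:main}
A total energy $\TL$ satisfies the {\rm(PS)}-condition on $\AL$ if and only if at least one of its summands is not scale-invariant.
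\end{theorem}

\begin{corollary}[Pure knot energies, and bending plus knot energy]\label{cor:cases}
Let $F$ be a knot energy with exponents $(s,\rho)$.
\begin{enumerate}
\item[\rm(i)] If $s\rho>1$, then $F$ satisfies the {\rm(PS)}-condition on $\AL\subset W^{1+s,\rho}$. This includes the classical energies $\TP^{(2q,q)}$, $q>2$, and $\intM^{(p,p)}$, $p>3$.
\item[\rm(ii)] For every $\theta>0$ the sum $E_{\rm b}+\theta F$ satisfies the {\rm(PS)}-condition on $\AL\subset H^2\cap W^{1+s,\rho}$. If $F$ is scale-invariant, this intersection is $H^2$.
\end{enumerate}
\end{corollary}

Part (i) is proved for $\TP^{(p,2)}$ in \cite[Theorem 1.3]{FSSM}. That paper refers to further work of Freches for the other two families with $\rho=2$, and it announces work in progress on $\TP^{(p,q)}$ under restrictions on $p$ and $q$. Part (ii) is proved in \cite[Theorems 1.1 and 1.2]{FSSM} for $\frac1\rho<s<\frac12+\frac1\rho$ and $p\ge1$, and for the M\"obius energy $E^{2,1}$. The remaining scale-invariant cases of (ii) are conjectured there after Theorem 1.2.

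In the scale-invariant case the condition fails at every level that could occur.

\begin{theorem}[Scale-invariant energies]\label{thm:fail}
Let all summands of $\TL$ be scale-invariant, let $\rho_*=\min_j\rho_j$, and let $\KL$ be a connected component of $\AL$. For every $c\ge\inf_\KL\TL$ there is a {\rm(PS)}-sequence in $\KL$ at level $c$ without a $C^1$-convergent subsequence. If $c>\inf_\KL\TL$, it has no subsequence converging in $W^{1+1/\rho_*,\rho_*}$ either.
\end{theorem}

The knots in Theorem \ref{thm:fail} contain a tiny, slowly turning logarithmic spiral, which can store any prescribed amount of energy. This is modelled on Parker's Palais--Smale sequences for the harmonic map energy, which lose energy in necks \cite{Pa}. The differential is measured in the norm of the manifold, which contains $\|h'\|_\infty$. We make no claim about its norm in the dual of $W^{1+1/\rho_*,\rho_*}$ alone.

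Theorem \ref{thm:main} yields a minimax principle. In \cite{FSSM} one passes from critical points on $\AL$ to critical points under a mere length constraint by a smoothness theorem, which we do not have for $\rho\ne2$. For minimax values we can do without it. Let $\Omega$ be the manifold of all regular injective curves of length one with $\gamma'\in X$ and $\gamma(0)=0$.

\begin{corollary}[Minimax knots]\label{cor:minimax}
Assume one of the following.
\begin{enumerate}
\item[\rm(i)] $\TL$ is a total energy that is not scale-invariant, and $\ML$ is a component of $\AL$.
\item[\rm(ii)] $\TL$ is a knot energy with $s\rho>1$ and $p\ge1$, and $\ML$ is a component of $\Omega$.
\end{enumerate}
Let $S_0\subset\ML$ be closed, possibly empty. Let $\mathcal F$ be a non-empty family of non-empty compact subsets of $\ML$ containing $S_0$, stable under all homotopies of $\ML$ that start at the identity and fix $S_0$ pointwise. If
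\[
c:=\inf_{S\in\mathcal F}\max_S\TL>\sup_{S_0}\TL,
\]
then $\TL|_\ML$ has an arclength parametrized critical point of energy $c$.
\end{corollary}

Our argument also works where no arclength parametrization exists. Let
\begin{equation}\label{eq:range-m}
1\le m<n,\qquad q+2m<p<2q+m,\qquad s=\tfrac{p-q-m}{q}\in\big(\tfrac mq,1\big).
\end{equation}
For a compact embedded $m$-dimensional $C^1$-submanifold $\Sigma\subset\R^n$ without boundary, define $\TP^{(p,q)}(\Sigma)$ as above, using the Hausdorff measure $\mathcal H^m$. Let $\mathcal S$ be the class of all connected such $\Sigma$ with finite energy. We account for a volume constraint by the normalization
\[
\widehat\TP(\Sigma)=\mathcal H^m(\Sigma)^{(p-q-2m)/m}\,\TP^{(p,q)}(\Sigma).
\]
For $h\in C^1(\Sigma,\R^n)$ let $\nabla h(x)$ be $Dh(x)$ composed with the orthogonal projection onto $T_x\Sigma$, and put
\[
\|h\|_\Sigma=\|h\|_\infty+\|\nabla h\|_\infty+\Big(\iint_{\Sigma\times\Sigma}\frac{|\nabla h(x)-\nabla h(y)|^q}{|x-y|^{m+sq}}\Big)^{1/q}.
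\]

\begin{theorem}[Tangent-point energies of submanifolds]\label{thm:sub}
Assume \eqref{eq:range-m}. Let $\Sigma_k\in\mathcal S$ have bounded energy, $\mathcal H^m(\Sigma_k)=1$ and $0\in\Sigma_k$. Suppose that there are $\eps_k\to0$ such that
\[
\Big|\frac d{dt}\Big|_{t=0}\widehat\TP\big((\mathrm{id}+th)(\Sigma_k)\big)\Big|\le\eps_k\|h\|_{\Sigma_k}
\]
for all $h\in C^1(\Sigma_k,\R^n)$ for which the derivative exists. Then a subsequence converges to some $\Sigma\in\mathcal S$ strongly in $W^{1+s,q}$, in the sense of local graphs specified in Section \ref{sec:sub}.
\end{theorem}

For $p=2q$, compactness in $C^1$ under an energy bound is due to Kolasi\'nski, Strzelecki and von der Mosel \cite{SM,KSM}, and the energy space was identified by Blatt \cite{Bl13}. The point of Theorem \ref{thm:sub} is the strong convergence in that space.

\subsection{Outline of the paper}
Section \ref{sec:abstract} gives a convergence criterion for energies that are sums of powers of $L^\rho$-norms. In Section \ref{sec:manifold} we bring all our energies into this form. Section \ref{sec:PS} contains the positive results for curves. As in \cite{FSSM}, we test with the projected difference between a (PS)-sequence and its limit. We observe that this difference is already tangent to $\AL$ up to an error tending to zero in norm, so that no analysis of the differential in non-tangential directions is needed. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail} and Theorem \ref{thm:sub} in Section \ref{sec:sub}. Appendix \ref{app} compares seminorms.

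\section{The Palais--Smale condition for sums of norms}\label{sec:abstract}

Let $Y=L^\rho(\mu;H)$ with $1<\rho<\infty$ and a separable Hilbert space $H$. We use the following standard facts. The space $Y$ is uniformly convex. A bounded sequence in $Y$ that converges almost everywhere converges weakly. The convex function $y\mapsto\|y\|^\rho$ is of class $C^1$, and its differential
\[
\ip{J(y),w}=\rho\int|y|^{\rho-2}\ip{y,w}\,d\mu
\]
is bounded and uniformly continuous on bounded sets. The next lemma is a form of Browder's condition (S) for $J$; compare \cite{Br}.

\begin{lemma}\label{lem:S}
Let $Y_j$ be finitely many such spaces and $y^j_k\rightharpoonup y^j$ in $Y_j$. If $\sum_j\ip{J(y^j_k),y^j_k-y^j}\to0$, then $y^j_k\to y^j$ strongly for each $j$.
\end{lemma}
\begin{proof}
By convexity, $\limsup_k\sum_j(\|y_k^j\|^{\rho_j}-\|y^j\|^{\rho_j})\le0$. Each summand has non-negative lower limit. So all the norms converge, and uniform convexity gives the claim.
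\end{proof}

Let $\ML$ be a submanifold of an open subset $U$ of a Banach space $X$, and let $E=\sum_j\|N_j\|^{\rho_j}$ with $N_j\in C^1(U,Y_j)$. Given a (PS)-sequence $(x_k)_k$ for $E|_\ML$ and a point $x\in\ML$, put $\xi_k=x_k-x$. We assume that the following hold for some bounded linear maps $L_j\colon X\to Y_j$.
\begin{enumerate}
\item[(B)] \textsc{(Bounds)} The norms $\|\xi_k\|_X$ and $\|DE(x_k)\|_{X^*}$ are bounded.
\item[(T)] \textsc{(Tangency)} $\dist_X(\xi_k,T_{x_k}\ML)\to0$.
\item[(L)] \textsc{(Linearization)} $L_j\xi_k\rightharpoonup0$, and both $N_j(x_k)-N_j(x)$ and $DN_j(x_k)\xi_k$ equal $L_j\xi_k+o(1)$ in $Y_j$.
\item[(C)] \textsc{(Coercivity)} $\|\xi_k\|_X\le C\sum_j\|L_j\xi_k\|+o(1)$.
\end{enumerate}

\begin{theorem}[Convergence criterion]\label{thm:abstract}
Under these conditions $x_k\to x$ in $X$.
\end{theorem}
\begin{proof}
As $(x_k)_k$ is a (PS)-sequence, (B) and (T) give $DE(x_k)\xi_k\to0$. By (L) we may apply Lemma \ref{lem:S} to $y_k^j=N_j(x_k)$. Hence $L_j\xi_k\to0$, and (C) finishes the proof.
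\end{proof}

\section{The manifold of arclength parametrized knots}\label{sec:manifold}

\subsection{Unit tangent fields}
All our seminorms satisfy
\begin{equation}\label{eq:product}
[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f].
\end{equation}
So $X$ is a Banach algebra, and composition with a smooth map is continuous on $X$.

From now on we identify $\gamma\in\AL$ with $\tau=\gamma'$. Let $f_I$ be the mean of $f$ over a closed arc $I$; if $I$ is a point, it is the value there. Put
\[
\beta(f)=\min\{|f_I|:0\le|I|\le\tfrac23\},\qquad U=\{f\in X:\beta(f)>0\}.
\]
The function $\beta$ is $1$-Lipschitz for the supremum norm. Since $|I|\,\tau_I$ is a chord of $\gamma$,
\[
\AL=\Big\{\tau\in U:\ |\tau|=1,\ \int_\T\tau=0\Big\}.
\]
For a unit field $\tau\in X$ let $P_\tau^\perp\xi=\xi-\ip{\tau,\xi}\tau$ and $\Theta_\tau=\int_\T P^\perp_\tau$. This matrix is positive definite unless $\tau$ is constant. For non-constant $\tau$ we obtain, as in \cite{KSSM,FSSM}, a projection
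\[
\pr_\tau\xi=P_\tau^\perp\Big(\xi-\Theta_\tau^{-1}\!\int_\T P^\perp_\tau\xi\Big)\quad\text{of $X$ onto}\quad V_\tau=\Big\{\xi\in X:\ip{\tau,\xi}=0,\ \int_\T\xi=0\Big\}.
\]
At $\tau\in\AL$ the differential of $f\mapsto(\frac12|f|^2,\int f)$ has the bounded right inverse $(g,y)\mapsto g\tau+P_\tau^\perp\Theta_\tau^{-1}(y-\int g\tau)$. Thus $\AL$ is a smooth submanifold of $X$ with $T_\tau\AL=V_\tau$.

We call a set of unit fields in $U$ \emph{controlled} if $\|\tau\|_X$, $1/\beta(\tau)$ and $|\Theta_\tau^{-1}|$ are bounded on it. On such a set $\tau\mapsto\pr_\tau$ is Lipschitz continuous in the operator norm.

\begin{lemma}[Closing a curve]\label{lem:close}
Let $\tau\in\AL$. To each unit field $\sigma\in X$ that is close to $\tau$ in $L^1$ one can assign a unit field $\Pi(\sigma)\in X$ with mean zero. The map $\Pi$ is continuous in $X$, it fixes $\tau$, and $\|\Pi(\sigma)-\sigma\|_X\le o(1)\|\sigma\|_X$ as $\sigma\to\tau$ in $L^1$.
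\end{lemma}
\begin{proof}
For $v\in\R^n$ with $|v|<\frac12$ let $\Phi(\sigma,v)=\int_\T\frac{\sigma+v}{|\sigma+v|}$. Both $\Phi$ and $D_v\Phi$ are continuous when unit fields carry the $L^1$-distance. Moreover, $\Phi(\tau,0)=0$ and $D_v\Phi(\tau,0)=\Theta_\tau$. The implicit function theorem gives a continuous solution $v=v(\sigma)$ of $\Phi=0$ with $v(\tau)=0$. Put $\Pi(\sigma)=(\sigma+v)/|\sigma+v|$. On the unit sphere the map $y\mapsto\frac{y+v}{|y+v|}-y$ has supremum and Lipschitz constant $O(|v|)$, which gives the estimate.
\end{proof}

\subsection{A common form of the energies}
We express the energies through the unit tangent, as is done for instance in \cite{BRSV}, and write them as powers of norms, as is done for $\TP^{(p,2)}$ in \cite{DF}. Let
\[
Z=\Big\{z=(u,\ell,\lambda):\ u\in\T,\ \lambda\in[0,1],\ 0<\ell\le\frac1{1+\max\{\lambda,1-\lambda\}}\Big\}.
\]
To $z$ belong the arcs $I_z^-=[u-\lambda\ell,u]$ and $I_z^+=[u,u+(1-\lambda)\ell]$ and their union $I_z$, which has length $\ell\le\frac23$. Put
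\[
M_zf=(f_{I_z^-},f_{I_z^+},f_{I_z}),\qquad \omega_z(f)=\sum_\pm\Big(\big(|f-f(u)|^4\big)_{I_z^\pm}\Big)^{1/4}.
\]
Each entry of $M_zf$ differs from $f(u)$ by at most $\omega_z(f)$. To a knot energy we assign a measure
\[
d\mu=\ell^{-1-s\rho}\,du\,d\ell\,d\kappa(\lambda)
\]
on $Z$, a linear difference operator $\Delta_z$, and linear maps $B(a,b,c)$ depending smoothly on $a,b,c\in\R^n\setminus\{0\}$:
\[
\begin{array}{c|c|c|c}
&\kappa&\Delta_zf&B(a,b,c)\,d\\ \hline
E^{\alpha,p}&\delta_0+\delta_1&f|_{I_z}-f_{I_z}&g(|c|^2)^{1/2}\,d\\[2pt]
\TP^{(p,q)}&\delta_0+\delta_1&f_{I_z^+}-f_{I_z^-}&|c|^{-p/q}\,a\wedge d\\[2pt]
\intM^{(p,q)}&6(\lambda(1-\lambda))^{q-p}\,d\lambda&f_{I_z^+}-f_{I_z^-}&(|a||b||c|)^{-p/q}\,a\wedge d
\end{array}
\]
In the first row we parametrize $I_z$ affinely over $[0,1]$ and regard $\Delta_zf$ as an element of $L^2([0,1],\R^n)$. The function $g(t)=(t^{-\alpha/2}-1)/(1-t)$ is smooth and positive on $(0,\infty)$, and $g\ge\alpha/2$ on $(0,1]$. In the last row $q-p>-\frac23$. So in all cases $\kappa$ is finite and symmetric under $\lambda\mapsto1-\lambda$, and $|\Delta_zf|\le\omega_z(f)$.

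By Lemma \ref{lem:semi} we have, for $f\in X$, $\delta\le\frac12$ and $Z_\delta=Z\cap\{\ell<\delta\}$,
\begin{equation}\label{eq:semi}
C^{-1}[f]_\delta\le\|\Delta f\|_{L^\rho(Z_\delta)}\le\|\omega(f)\|_{L^\rho(Z_\delta)}\le C[f]_\delta,\qquad\|\omega(f)\|_{L^\rho(Z)}\le C[f].
\end{equation}
Here $C$ does not depend on $\delta$.

\begin{proposition}[Common form]\label{prop:form}
Let $F$ be a knot energy and $N_z(f)=B(M_zf)\Delta_zf$. Then $F(\tau)=\|N(\tau)\|^\rho_{L^\rho(\mu)}$ for $\tau\in\AL$. The map $N\colon U\to L^\rho(\mu)$ is of class $C^1$, with
\begin{equation}\label{eq:DN}
DN(f)\xi=B(Mf)\Delta\xi+\big(DB(Mf)M\xi\big)\Delta f.
\end{equation}
Both $N$ and $DN$ are bounded and uniformly continuous on controlled sets.
\end{proposition}
\begin{proof}
Write $M_z\tau=(a,b,c)$, so that the chord of $I_z$ is $\ell c$. For $\lambda\in\{0,1\}$, $u\in\T$ and $\ell\le\frac12$ the endpoints of $I_z$, with $u$ listed first, run once through almost all ordered pairs. In O'Hara's case $|\Delta_z\tau|^2=1-|c|^2$, so the integrand is
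\[
\ell^{-\alpha p}(|c|^{-\alpha}-1)^p=\ell^{-1-s\rho}|N_z(\tau)|^\rho.
\]
The tangent-point integrand is $\ell^{q-p}|c|^{-p}|\tau(u)\wedge c|^q$. Here $\{a,b\}=\{\tau(u),c\}$ and $p-q=1+s\rho$.

Three points cut $\T$ into three arcs. If we omit the longest, the other two are $I_z^\pm$ for some $z\in Z$. Almost every $z$ arises from six ordered triples. With $v=\lambda\ell$ and $w=(1-\lambda)\ell$ the Menger integrand is
\[
(vw)^{q-p}\,\ell^{-p}\,(|a||b||c|)^{-p}\,|a\wedge(b-a)|^q.
\]
Now use $dv\,dw=\ell\,d\ell\,d\lambda$ and $2q-3p+1=-1-s\rho$.

The linear maps $M\colon X\to L^\infty(\mu)$ and $\Delta\colon X\to L^\rho(\mu)$ are bounded. The entries of $M_zf$ have length between $\beta(f)$ and $\|f\|_\infty$, and $B$ is smooth. This gives the remaining assertions.
\end{proof}

For a bending energy we take $N(f)=2^{-1/\rho}f'$. The weights $\theta_j$ only multiply the maps $N_j$ by constants, and we suppress them. Thus $\TL=\sum_j\|N_j\|^{\rho_j}$ on $\AL$, and we use this formula to extend $\TL$ to a $C^1$-function on $U$. For unit fields $\tau\in U$ put
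\[
|\partial\TL|(\tau)=\sup\{D\TL(\tau)\xi:\ \xi\in V_\tau,\ \|\xi\|_X\le1\}.
\]
On $\AL$ this is the norm of the differential of $\TL|_\AL$. If $\sigma$ and $\tau$ lie in a controlled set and $\xi\in V_\sigma$, then $\|\pr_\tau\xi-\xi\|_X\le C\|\sigma-\tau\|_X\|\xi\|_X$. Hence
\begin{equation}\label{eq:uc}
\TL\text{ and }|\partial\TL|\text{ are uniformly continuous on controlled sets.}
\end{equation}

\section{The Palais--Smale condition for total energies}\label{sec:PS}

\subsection{A priori estimates}

\begin{lemma}[Coercivity]\label{lem:coer}
For each knot energy $F$ there are $C$ and $\eps_0\in(0,\frac12]$ such that the following hold for all $\tau\in\AL$.
\begin{enumerate}
\item[\rm(i)] If $\delta\le\frac12$ and $|\tau(x)-\tau(y)|\le\eps_0$ whenever $|x-y|\le\delta$, then $[\tau]_\delta^\rho\le CF(\tau)$.
\item[\rm(ii)] $[\xi]\le C\big(\|B(M\tau)\Delta\xi\|_{L^\rho(\mu)}+[\ip{\tau,\xi}]+[\tau]\,\|\xi\|_\infty\big)$ for all $\xi\in X$.
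\end{enumerate}
\end{lemma}
\begin{proof}
For O'Hara's energies $|B(M_z\tau)d|\ge\sqrt{\alpha/2}\,|d|$, and both claims follow from \eqref{eq:semi}. In the other two cases the scalar factor in $B(M_z\tau)$ is at least one. From $|d|\le|\tau(u)\wedge d|+|\ip{\tau(u),d}|$ we therefore get
\begin{equation}\label{eq:pointwise}
|d|\le|B(M_z\tau)d|+|\ip{\tau(u),d}|+\omega_z(\tau)|d|.
\end{equation}

(i) Take $d=\Delta_z\tau$. Then $\ip{\tau(u),d}=-\frac12\Delta_z(|\tau-\tau(u)|^2)$, so $|\Delta_z\tau|\le|N_z(\tau)|+2\omega_z(\tau)^2$. On $Z_\delta$ we have $\omega_z(\tau)\le2\eps_0$. Now \eqref{eq:semi} gives $[\tau]_\delta\le CF(\tau)^{1/\rho}+C\eps_0[\tau]_\delta$. The last term is finite and can be absorbed if $\eps_0$ is small.

(ii) Take $d=\Delta_z\xi$. Then $\ip{\tau(u),d}=\Delta_z\ip{\tau,\xi}-\Delta_z\ip{\tau-\tau(u),\xi}$ and $|d|\le2\|\xi\|_\infty$. So \eqref{eq:pointwise} gives
\[
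|\Delta_z\xi|\le|B(M_z\tau)\Delta_z\xi|+|\Delta_z\ip{\tau,\xi}|+3\omega_z(\tau)\|\xi\|_\infty,
\]
and we apply \eqref{eq:semi}.
\end{proof}

Above scale-invariance, bounds of the following kind go back to \cite{OH,Bl12,BRa,BRb}. We give a proof that covers our whole range.

\begin{lemma}[Sublevel sets]\label{lem:sublevel}
Let $\TL$ be a total energy, and let $\tau_k\in\AL$ satisfy $\sup_k\TL(\tau_k)<\infty$.
\begin{enumerate}
\item[\rm(i)] If some summand of $\TL$ is not scale-invariant, then $(\tau_k)_k$ is equicontinuous.
\item[\rm(ii)] If $\tau_k\to\tau$ uniformly, then $\tau\in\AL$ and the set $\{\tau_k\}_k$ is controlled.
\end{enumerate}
In particular, the sublevel sets of $\TL|_\AL$ are closed in $X$.
\end{lemma}
\begin{proof}
(i) For a bending summand this is H\"older's inequality. Otherwise take a knot energy $F$ in $\TL$ with $s\rho>1$. Let $\delta_k\le\frac12$ be maximal such that the hypothesis of Lemma \ref{lem:coer}(i) holds for $\tau_k$. Morrey's inequality gives
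\begin{equation}\label{eq:morrey}
|\tau_k(x)-\tau_k(y)|\le C|x-y|^{s-1/\rho}F(\tau_k)^{1/\rho}\qquad\text{for }|x-y|\le\delta_k.
\end{equation}
Since $\tau_k$ has mean zero, $\delta_k<\frac12$. By maximality the left side of \eqref{eq:morrey} attains the value $\eps_0$. Hence $\inf_k\delta_k>0$, and \eqref{eq:morrey} proves the claim.

(ii) The sequence is equicontinuous. Lemma \ref{lem:coer}(i) and the bound $[\tau_k]^\rho\le[\tau_k]_\delta^\rho+C\delta^{-s\rho}$ show that it is bounded in $X$. By lower semicontinuity $\tau\in X$, and $\tau$ is a unit field with mean zero. It remains to show that its primitive $\gamma$ is injective, because then $\beta(\tau_k)\to\beta(\tau)>0$ and $\Theta_{\tau_k}\to\Theta_\tau$.

Choose $\delta\le\frac14$ with $|\gamma_k(x)-\gamma_k(y)|\ge\frac12|x-y|$ for all $k$ and all $|x-y|\le\delta$. Let $d_k>0$ be the minimum of $|\gamma_k(x)-\gamma_k(y)|$ over all pairs at distance at least $\delta$ in $\T$, attained at $(x_k,y_k)$. We must exclude that $d_k\to0$ along a subsequence.

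In that case the minimum is eventually interior, so the chord is orthogonal to $\tau_k(x_k)$ and $\tau_k(y_k)$. Consider the knots $(\gamma_k-\gamma_k(x_k))/d_k$, parametrized by arclength. By equicontinuity, their strands through $x_k$ and $y_k$ subconverge in $C^1_{\rm loc}$ to lines $G=\R e$ and $G'=w+\R e'$, where $w$ is a unit vector orthogonal to $e$ and $e'$.

Fix a knot energy $F$ in $\TL$. For distinct lines let $\mathcal I(G,G')\in(0,\infty]$ be the integral defining $F$, with the last variable on $G'$ and the others on $G$. In O'Hara's case we omit the term $d_\gamma^{-\alpha}$, which tends to zero between the two rescaled strands. Fatou's lemma gives
\[
\mathcal I(G,G')\le\liminf_kd_k^{s\rho-1}F(\tau_k).
\]
This is absurd if $s\rho>1$. If $s\rho=1$, it shows that $\mathcal I(G,G')$ is finite. Then the lines are not parallel, since otherwise the integrand would be invariant under translations along $G$. Scale-invariance gives $\mathcal I(G,tw+\R e')=\mathcal I(G,G')$ for $t>0$. Letting $t\to0$, we get $\mathcal I(\R e,\R e')<\infty$ by Fatou's lemma. But all dyadic shells around the origin of the parameter space contribute the same positive amount to this integral, a contradiction.
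\end{proof}

\subsection{Strong convergence}
The next statement includes the scale-invariant energies.

\begin{proposition}[Uniform convergence suffices]\label{prop:conv}
Let $\TL$ be any total energy. Every uniformly convergent {\rm(PS)}-sequence $(\tau_k)_k\subset\AL$ converges in $\AL$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:sublevel}(ii) the limit $\tau$ lies in $\AL$ and the sequence is controlled. We check the conditions of Theorem \ref{thm:abstract} for $\xi_k=\tau_k-\tau$. Condition (B) follows from Proposition \ref{prop:form}.

Since $\tau_k$ and $\tau$ are unit fields, \eqref{eq:product} gives
\begin{equation}\label{eq:key}
\ip{\tau_k,\xi_k}=-\ip{\tau,\xi_k}=\tfrac12|\xi_k|^2,\qquad\big\||\xi_k|^2\big\|_X\le2\|\xi_k\|_\infty\|\xi_k\|_X\to0.
\end{equation}
Thus $P^\perp_{\tau_k}\xi_k-\xi_k\to0$ in $X$. As $\int\xi_k=0$, it follows that $\pr_{\tau_k}\xi_k-\xi_k\to0$ in $X$. This is (T).

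For a bending summand take $L=N$. Then (L) holds for this summand, and $[\xi_k]=C\|L\xi_k\|$. For a knot energy take $L\xi=B(M\tau)\Delta\xi$. The sequence $L\xi_k$ is bounded and tends to zero pointwise, hence weakly. Furthermore,
\begin{align*}
N(\tau_k)-N(\tau)-L\xi_k&=\big(B(M\tau_k)-B(M\tau)\big)\Delta\tau_k,\\
DN(\tau_k)\xi_k-L\xi_k&=\big(B(M\tau_k)-B(M\tau)\big)\Delta\xi_k+\big(DB(M\tau_k)M\xi_k\big)\Delta\tau_k.
\end{align*}
Both right sides are $O(\|\xi_k\|_\infty)$ in $L^\rho(\mu)$, which proves (L). Lemma \ref{lem:coer}(ii) and \eqref{eq:key} give $[\xi_k]\le C\|L\xi_k\|+o(1)$. Summing over all summands, we obtain (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cases}]
Suppose that some summand is not scale-invariant. By Lemma \ref{lem:sublevel}(i) and the Arzel\`a--Ascoli theorem, each (PS)-sequence has a subsequence to which Proposition \ref{prop:conv} applies. The converse is contained in Theorem \ref{thm:fail}, proved in Section \ref{sec:fail}.

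The corollary is a special case. For its last sentence, note that
\[
\|f(\cdot+\ell)-f\|_{L^\rho}\le\ell^{\min\{1,\,1/2+1/\rho\}}\|f'\|_{L^2}.
\]
The exponent exceeds $1/\rho$, so $H^1$ embeds into $W^{1/\rho,\rho}$.
\end{proof}

\subsection{Minimax values}
\begin{proof}[Proof of Corollary \ref{cor:minimax}]
We use the following minimax principle \cite[Theorem 3.2]{Gh}. For a $C^1$-function on a complete connected $C^1$-Finsler manifold, and for $\mathcal F$, $S_0$ and $c$ as in the corollary, there is a (PS)-sequence at level $c$.

(i) Give $\ML$ the Finsler norm $\|\xi\|_X+|D\TL(\tau)\xi|$. A Cauchy sequence for its path metric is Cauchy in $X$ and has bounded energy. So $\ML$ is complete by Lemma \ref{lem:sublevel}. The new dual norm of the differential is $t/(1+t)$, where $t$ is the old one. Hence the (PS)-sequences are the same, and Theorem \ref{thm:main} applies.

(ii) Here $\TL$ denotes the original, parametrization-invariant energy. It is of class $C^1$ on the open set of regular injective curves in $W^{1+s,\rho}$; see \cite[Theorem 1.4 and the subsequent remark]{BRa}, \cite[Theorem 3]{BRb}, \cite[Theorem 5.1]{MSM} and the references in \cite[Section 4.2]{FSSM}. Let $\psi_\gamma(x)=\int_0^x|\gamma'|$ and
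\[
\|h\|_\gamma=\big\|(h'/|\gamma'|)\circ\psi_\gamma^{-1}\big\|_X.
\]
A change of variables and \eqref{eq:product} show that $\|h\|_\gamma/\|h\|_{\gamma_0}\to1$ uniformly in $h$ as $\gamma\to\gamma_0$. So $\|h\|_\gamma+|D\TL(\gamma)h|$ is a Finsler structure on $\ML$.

To prove completeness, consider a path $\gamma_t$ of finite length on a half-open interval. Since $|\partial_t\log|\gamma_t'||\le\|\dot\gamma_t\|_{\gamma_t}$, the speeds $|\gamma_t'|$ stay between two positive constants. Therefore $\|\dot\gamma_t'\|_X\le C\|\gamma'_t\|_X\|\dot\gamma_t\|_{\gamma_t}$. By Gronwall's lemma $\gamma_t'$ is bounded in $X$, and so it converges in $X$. The energy is bounded along the path. Lemma \ref{lem:sublevel}(ii), applied to the arclength parametrizations, shows that the limit is injective. It thus lies in $\ML$.

We obtain a (PS)-sequence in $\ML$ at level $c$. The energy and the norms are invariant under reparametrization, so we may assume that it lies in $\AL$. Since $\AL\subset\Omega$, it is a (PS)-sequence on $\AL$ and subconverges by Theorem \ref{thm:main}. By continuity of $D\TL$ the limit is critical on $\Omega$.
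\end{proof}

\section{Scale-invariant energies}\label{sec:fail}

In this section all summands of $\TL$ are knot energies with $s\rho=1$.

\subsection{Truncated logarithms}
Fix one summand. We define $\Delta_z$ and $\omega_z$ as before for functions on $\R$ and for $z$ in $Z_\infty=\R\times(0,\infty)\times[0,1]$. The measure $d\mu=\ell^{-2}du\,d\ell\,d\kappa$ is invariant under the dilations $tz=(tu,t\ell,\lambda)$. With $|z|=|u|+\ell$ it splits as $\frac{dt}t\otimes\nu$, where $d\nu=\ell^{-2}du\,d\kappa$ on $S=\{|z|=1\}$. For $0<r<R$ put
\begin{gather*}
h(x)=-\log|x|,\qquad h_R(x)=\log^+\frac R{|x|},\qquad\Lambda_{r,R}=h_R-h_r,\\
L=\log\frac Rr,\qquad A=\{r<|z|<R\}.
\end{gather*}
So $\Lambda=\Lambda_{r,R}$ is Moser's truncated logarithm \cite{Mo}. It equals $L$ on $[-r,r]$ and vanishes outside $[-R,R]$.

\begin{lemma}\label{lem:log}
Let $1<\vartheta<\infty$. The following hold with constants independent of $r$ and $R$.
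\begin{enumerate}
\item[\rm(i)] $\int_A\omega(h)^\vartheta d\mu\le CL$, and $\int_A|\Delta h|^\rho d\mu=c_1L$ with $c_1>0$.
\item[\rm(ii)] $\int_A\omega(\Lambda-h)^\vartheta d\mu+\int_{Z_\infty\setminus A}\omega(\Lambda)^\vartheta d\mu\le C$.
\item[\rm(iii)] If $\psi\in C^0([-R,R])$ and $\Delta\psi\in L^\rho(A)$, then $\big|\int_A|\Delta h|^{\rho-2}\ip{\Delta h,\Delta\psi}\,d\mu\big|\le C\|\psi\|_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h_1(x)^4\le C|x|^{-1/\vartheta}$. The mean of $|x|^{-1/\vartheta}$ over any interval containing $u$ is at most $C|u|^{-1/\vartheta}$. Hence
\begin{equation}\label{eq:h1}
\omega_z(h_1)^\vartheta\le C|u|^{-1/4}\qquad\text{for all }z\in Z_\infty.
\end{equation}

(i) On $S$ we have $\omega_z(h)=\omega_z(h_1)$, and $\omega_z(h)\le C\ell$ if $\ell\le\frac14$. With \eqref{eq:h1} this gives $\omega(h)\in L^\vartheta(\nu)$. Both $\omega_z(h)$ and $\Delta_zh$ are invariant under dilations of $z$, and $\Delta_zh\ne0$ if $I_z\subset(0,\infty)$. This proves (i).

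(ii) We claim that $\int_{|z|>1}\omega(h_1)^\vartheta d\mu<\infty$. On $\{1<|z|<10\}$ this follows from $\omega(h_1)\le\omega(h)$ and (i). If $|z|\ge10$, then $\omega_z(h_1)=0$ unless $|u|\le\ell+1$, and in that case $\ell>4$. By \eqref{eq:h1} this region contributes at most $C\int_4^\infty\ell^{-5/4}d\ell$, which proves the claim. By scaling, $\int_{|z|>t}\omega(h_t)^\vartheta d\mu$ has the same finite value for all $t>0$. Now $\omega(\Lambda)=0$ on $\{|z|<r\}$, $\omega(\Lambda-h)=\omega(h_r)$ on $A$, and $\omega(\Lambda)\le\omega(h_r)+\omega(h_R)$ on $\{|z|>R\}$.

(iii) The reflection $(u,\ell,\lambda)\mapsto(-u,\ell,1-\lambda)$ preserves $\mu$ and $A$, and $h$ is even. So the integral does not change if $\psi(x)$ is replaced by $\psi(-x)$, and we may assume that $\psi$ is even. In polar coordinates the integral becomes
\[
\int_S|\Delta h|^{\rho-2}\ip{\Delta h,\Delta\Psi}\,d\nu,\qquad\text{where}\quad\Psi(x)=\int_r^R\psi(tx)\frac{dt}t=\int_{r|x|}^{R|x|}\psi(y)\frac{dy}y.
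\]
The last expression shows that $|\Psi(x)-\Psi(y)|\le2\|\psi\|_\infty|h(x)-h(y)|$ for $x,y\ne0$. Thus $|\Delta\Psi|\le2\|\psi\|_\infty\,\omega(h)$, and we use $\omega(h)\in L^\rho(\nu)$.
\end{proof}

If $R\le\frac18$, we also regard $\Lambda$ as a function on $\T$. Parts (i) and (ii) and \eqref{eq:semi} give
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\|\omega(\Lambda)\|_{L^\vartheta(Z_\infty)}\le C(1+L)^{1/\vartheta},\qquad[\Lambda]\le C(1+L)^{1/\rho},\\
\|\Delta\Lambda-\mathbf 1_A\Delta h\|_{L^\rho(Z_\infty)}\le C.
\end{gathered}
\end{equation}
Moreover, $\Lambda$ is a $1$-Lipschitz function of $\log|x|\in\mathrm{BMO}(\R)$. So its mean oscillation on intervals is bounded by an absolute constant.

\subsection{Inserting a spiral}

\begin{proposition}[Spirals store any amount of energy]\label{prop:spiral}
Let $\tau\in\AL$ be constant on $[-\delta,\delta]$, where $0<\delta<\frac14$, and let $Q>0$. For small $\eps>0$ there are $\tau_\eps$ in the component of $\tau$ such that, as $\eps\to0$,
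\begin{enumerate}
\item[\rm(i)] $\TL(\tau_\eps)\to\TL(\tau)+Q$ and $\limsup|\partial\TL|(\tau_\eps)\le|\partial\TL|(\tau)$;
\item[\rm(ii)] the oscillation of $\tau_\eps$ on $[-\delta,\delta]$ tends to $2$, and $\liminf\,[\tau_\eps]^{\rho_*}_{1/\rho_*,\rho_*;2\delta}\ge c_2Q$.
\end{enumerate}
Here $c_2>0$ depends only on $\TL$.
\end{proposition}
\begin{proof}
\emph{Step 1: Construction.} Identify a plane in $\R^n$ with $\mathbb C$ so that $\tau=1$ on $[-\delta,\delta]$. With a constant $K>0$ to be chosen in Step 2, set
\[
L=K\eps^{-\rho_*},\qquad R=\eps,\qquad r=\eps e^{-L},\qquad\varphi=\eps\Lambda_{r,R},\qquad\sigma_{\eps,t}=\tau+e^{it\varphi}-1
\]
for $t\in[0,1]$. We assume $\sqrt\eps<\delta/2$. The $\sigma_{\eps,t}$ are unit fields, and they converge to $\tau$ in $L^1$ uniformly in $t$. By \eqref{eq:Lambda} we have for every summand
\begin{equation}\label{eq:phi}
[\varphi]\le C,\qquad\|\omega(\varphi)\|_{L^{2\rho}(Z_\infty)}\le C\eps^{1/2}.
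\end{equation}
In particular, the $\sigma_{\eps,t}$ are bounded in $X$.

On an arc $I\subset(-\delta,\delta)$ the mean of $\sigma_{\eps,t}$ has length at least $1-(|\varphi-\varphi_I|)_I\ge1-C\eps$. Any other arc either misses $[-\eps,\eps]$ or has length at least $\delta/2$. On it the means of $\sigma_{\eps,t}$ and $\tau$ differ by at most $8\eps/\delta$. So for small $\eps$ the $\sigma_{\eps,t}$ form a controlled set.

By Lemma \ref{lem:close}, $\Pi(\sigma_{\eps,t})-\sigma_{\eps,t}\to0$ in $X$, uniformly in $t$. Hence $t\mapsto\Pi(\sigma_{\eps,t})$ is a path in $\AL$ that starts at $\tau$. Put $\sigma=\sigma_{\eps,1}$ and $\tau_\eps=\Pi(\sigma)$. By \eqref{eq:uc} it suffices to prove (i) and (ii) for $\sigma$.

Let $\xi\in V_\sigma$ with $\|\xi\|_X\le1$. All error terms below are uniform in $\xi$. For a given summand write $F_z(f)=|N_z(f)|^\rho$, and split $Z$ into $Z_{\rm in}=\{z:I_z\subset(-\delta,\delta)\}$ and its complement $Z_{\rm out}$. We also view $Z_{\rm in}$ as a subset of $Z_\infty$; it contains $A$.

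\emph{Step 2: The inner part.} On $(-\delta,\delta)$ we have $\sigma=e^{i\varphi}$ and $\xi=i\psi e^{i\varphi}+\zeta$, where $\zeta\perp\mathbb C$. The function $\psi=\ip{\xi,ie^{i\varphi}}$ is defined on all of $\T$ and is bounded in $X$.

The density $F_z$ is invariant under $O(n)$. Let $z\in Z_{\rm in}$. Reflection in the plane $\mathbb C$ gives $DF_z(\sigma)\zeta=0$, and rotation of that plane gives $DF_z(\sigma)(i\sigma)=0$. With $\tilde\varphi=\varphi-\varphi(u)$ and $\tilde\psi=\psi-\psi(u)$ it follows that
\[
F_z(\sigma)=|y_z|^\rho,\qquad DF_z(\sigma)\xi=\rho|y_z|^{\rho-2}\ip{y_z,w_z},
\]
where $y_z=N_z(e^{i\tilde\varphi})$ and $w_z=DN_z(e^{i\tilde\varphi})(i\tilde\psi e^{i\tilde\varphi})$.

We have $|e^{i\tilde\varphi}-1-i\tilde\varphi|\le\tilde\varphi^2$ and $|\tilde\psi e^{i\tilde\varphi}-\tilde\psi|\le|\tilde\varphi\tilde\psi|$. Also, $|\Delta_zf|$ is at most the sum of the $L^2$-means of $f$ over $I_z^\pm$. So the Cauchy--Schwarz inequality yields
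\begin{align*}
\Delta_ze^{i\tilde\varphi}&=i\Delta_z\varphi+O\big(\omega_z(\varphi)^2\big),&M_ze^{i\tilde\varphi}&=(1,1,1)+O\big(\omega_z(\varphi)\big),\\
\Delta_z(i\tilde\psi e^{i\tilde\varphi})&=i\Delta_z\psi+O\big(\omega_z(\varphi)\omega_z(\psi)\big),&M_z(i\tilde\psi e^{i\tilde\varphi})&=O\big(\omega_z(\psi)\big).
\end{align*}
The two left-hand differences are moreover bounded by $\omega_z(\varphi)$ and $\omega_z(\psi)$, respectively. The entries of $M_ze^{i\tilde\varphi}$ have length in $[\frac12,1]$. With $B_0=B(1,1,1)$ we thus obtain from \eqref{eq:DN}
\[
y_z=B_0(i\Delta_z\varphi)+O\big(\omega_z(\varphi)^2\big),\qquad w_z=B_0(i\Delta_z\psi)+O\big(\omega_z(\varphi)\omega_z(\psi)\big).
\]
The function $\omega(\psi)$ is bounded in $L^\rho(Z)$ and in $L^\infty(Z)$, hence in $L^{2\rho}(Z)$. By \eqref{eq:phi} and \eqref{eq:Lambda},
\[
y=\eps\mathbf 1_AB_0(i\Delta h)+o(1),\qquad w=B_0(i\Delta\psi)+o(1)\qquad\text{in }L^\rho(Z_{\rm in}),
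\]
and both leading terms are bounded in this space. In each family the map $d\mapsto B_0(id)$, on real-valued $d$, is a positive multiple $c_0$ of an isometry. The uniform continuity of $J$ and Lemma \ref{lem:log} now give
\begin{align}
\int_{Z_{\rm in}}F_z(\sigma)\,d\mu&=c_0^\rho c_1K\eps^{\rho-\rho_*}+o(1),\label{eq:in-energy}\\
\int_{Z_{\rm in}}DF_z(\sigma)\xi\,d\mu&=\rho c_0^\rho\eps^{\rho-1}\int_A|\Delta h|^{\rho-2}\ip{\Delta h,\Delta\psi}\,d\mu+o(1)=o(1).\label{eq:in-slope}
\end{align}
We choose $K$ so that the numbers $c_0^\rho c_1K$ of the summands with $\rho=\rho_*$ add up to $Q$. For the other summands \eqref{eq:in-energy} tends to zero.

On $Z_{\rm in}\subset Z_{2\delta}$ we have $|N_z(\sigma)|\le C|\Delta_z\sigma|$, with $C$ depending only on $\TL$. So \eqref{eq:in-energy} and \eqref{eq:semi} give the lower bound in (ii). The claim on the oscillation holds because $\varphi$ takes all values in $[0,\eps L]$ and $\eps L\to\infty$.

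\emph{Step 3: The outer part.} Let $\chi=1-\Lambda_{\eps,\sqrt\eps}/\log(\eps^{-1/2})$. Then $0\le\chi\le1$, $\chi=0$ on $[-\eps,\eps]$, and $\chi=1$ outside $[-\sqrt\eps,\sqrt\eps]$. By \eqref{eq:Lambda}, $[\chi]\to0$ for every summand. Hence $\chi\xi\perp\tau$, $\int\chi\xi=o(1)$ and, by \eqref{eq:product}, $\|\chi\xi\|_X\le1+o(1)$. It follows that $\pr_\tau(\chi\xi)=\chi\xi+o(1)$ in $X$, and so
\begin{equation}\label{eq:base-slope}
D\TL(\tau)(\chi\xi)\le|\partial\TL|(\tau)+o(1).
\end{equation}

If $z\in Z_{\rm out}$ and $\ell<\delta/2$, then $\sigma=\tau$ and $\chi=1$ on $I_z$. The rest of $Z_{\rm out}$ has finite measure. The functions $\sigma-\tau$ and $\xi-\chi\xi$ are bounded by $2$ and supported in $[-\sqrt\eps,\sqrt\eps]$. For each $z$ with $u\ne0$ their images under $M_z$ and $\Delta_z$ therefore tend to zero, uniformly in $\xi$. Finally, $N(\tau)=0$ on $Z_{\rm in}$. Bounded convergence gives
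\[
\int_{Z_{\rm out}}F_z(\sigma)\,d\mu=\int_ZF_z(\tau)\,d\mu+o(1),\qquad\int_{Z_{\rm out}}DF_z(\sigma)\xi\,d\mu=\int_ZDF_z(\tau)(\chi\xi)\,d\mu+o(1).
\]
Summing over the summands and using \eqref{eq:in-energy}, \eqref{eq:in-slope} and \eqref{eq:base-slope}, we obtain (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
First we show that the fields which are constant near $0$ are dense in $\AL$. A given $\tau\in\AL$ is the limit in $X$ of its mollifications. Let $f$ be smooth and let $\eta$ be a cutoff function equal to $1$ near $0$. As $\delta\to0$, the functions $f-\eta(\cdot/\delta)(f-f(0))$ converge to $f$ uniformly, with bounded Lipschitz constants. Since all $s_j<1$, they converge in $X$. Normalizing to unit length and applying $\Pi$ preserves both the convergence to $\tau$ and the property of being constant near $0$.

Let $c_\KL=\inf_\KL\TL$. By Lemma \ref{lem:sublevel} the set $\KL\cap\{\TL\le c_\KL+1\}$ is closed in $X$. Ekeland's variational principle on this set gives $\tau^k\in\KL$ with $\TL(\tau^k)\to c_\KL$ and $|\partial\TL|(\tau^k)\to0$. By density and \eqref{eq:uc} we may assume that $\tau^k$ is constant on $[-\delta_k,\delta_k]$, with $\delta_k\to0$.

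Apply Proposition \ref{prop:spiral} to $\tau^k$ with $Q=c-c_\KL+1/k$ and a sufficiently small $\eps=\eps_k$. This gives a (PS)-sequence $(\tau_k)_k\subset\KL$ at level $c$. The oscillation of $\tau_k$ on $[-\delta_k,\delta_k]$ is at least $1$, so no subsequence converges uniformly. Moreover,
\[
[\tau_k]^{\rho_*}_{1/\rho_*,\rho_*;2\delta_k}\ge\tfrac12c_2(c-c_\KL).
\]
Along a subsequence converging in $W^{1/\rho_*,\rho_*}$ the left side would tend to zero. This is impossible if $c>c_\KL$.
\end{proof}

\section{Tangent-point energies of submanifolds}\label{sec:sub}

Assume \eqref{eq:range-m} and write $\TP=\TP^{(p,q)}$. Let $B_r\subset\R^m$ be the open ball of radius $r$ about $0$, and let $C_r=B_r\times\{y\in\R^{n-m}:|y|<r\}$.

We use convergence of graph systems in the spirit of \cite{La,KSM}. We say that $\Sigma_k\to\Sigma$ \emph{strongly in $W^{1+s,q}$} if there are $r>0$, finitely many convergent sequences of rigid motions $g_k^i\to g^i$, and functions $u_k^i\to u^i$ in $W^{1+s,q}(B_r,\R^{n-m})$ with the following property. We have $\Sigma_k\cap g_k^i(C_r)=g_k^i(\graph u_k^i)$, these sets cover $\Sigma_k$, and the same holds for $\Sigma$, $g^i$ and $u^i$.

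\subsection{Uniform graph patches}
Put $Ru(x,y)=u(y)-u(x)-Du(x)(y-x)$ and $d\nu=|x-y|^{-p}dx\,dy$. Let $[\,\cdot\,]_{B_r}$ be the Gagliardo seminorm of $W^{s,q}(B_r)$. The following estimates are of the type used in \cite{Bl13}.

\begin{lemma}\label{lem:taylor}
For $C^1$-functions $u$ we have
\[
\|Ru\|_{L^q(B_r\times B_r,\nu)}\le C[Du]_{B_r}\qquad\text{and}\qquad[Du]_{B_r}\le C\|Ru\|_{L^q(B_{2r}\times B_{2r},\nu)}.
\]
\end{lemma}
\begin{proof}
Write $Ru(x,y)=\int_0^1\big(Du(x+t(y-x))-Du(x)\big)(y-x)\,dt$. Since $p-q=m+sq$, the first bound follows from Minkowski's inequality and the substitution $y'=x+t(y-x)$.

For $x,x'\in B_r$ let $d=|x-x'|$, and let $B'\subset B_{2r}$ be the ball with diameter $[x,x']$. The map $y\mapsto Ru(x,y)-Ru(x',y)$ is affine with linear part $Du(x')-Du(x)$. Hence
\[
\frac{|Du(x)-Du(x')|^q}{d^{m+sq}}\le\frac C{d^{m+p}}\int_{B'}\big(|Ru(x,y)|^q+|Ru(x',y)|^q\big)\,dy.
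\]
Integrate over $x$ and $x'$. In the first term $d\ge|x-y|$, and the integral of $d^{-m-p}$ over all such $x'$ is at most $C|x-y|^{-p}$. The second term is symmetric to the first.
\end{proof}

On a graph, the distance of $(y,u(y))$ from the tangent plane at $(x,u(x))$ is the length of the normal part of $(0,Ru(x,y))$. So the energy of the graph over a ball is $\|N(u)\|^q_{L^q(\nu)}$, where
\begin{equation}\label{eq:graph}
N(u)=G(Mu)\,Ru,\qquad Mu(x,y)=\Big(Du(x),Du(y),\frac{u(y)-u(x)}{|y-x|}\Big).
\end{equation}
Here $G$ is a smooth function whose values are injective linear maps $\R^{n-m}\to\R^n$.

Call $r$ \emph{admissible} for $\Sigma\in\mathcal S$ if the following holds for each $x\in\Sigma$. After a rigid motion taking $x$ to $0$ and $T_x\Sigma$ to $\R^m$, the set $\Sigma\cap C_r$ is the graph of a $C^1$-function $u$ on $B_r$ with $|Du|\le1$. Small radii are admissible because $\Sigma$ is compact and embedded. Any radius below an admissible one is admissible. For admissible $r$, \eqref{eq:graph} and Lemma \ref{lem:taylor} give
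\begin{equation}\label{eq:patch}
[Du]^q_{B_{r/2}}\le C\,\TP(\Sigma).
\end{equation}

For $p=2q$ the next lemma is contained in the regularity theorem of \cite{SM}. Since our submanifolds are $C^1$ from the start, a short compactness argument covers the whole range.

\begin{lemma}[Size of graph patches]\label{lem:patch}
There is $\eta_0>0$ such that every $r$ with $r^{p-q-2m}\TP(\Sigma)\le\eta_0$ is admissible for $\Sigma\in\mathcal S$.
\end{lemma}
\begin{proof}
We have $\TP(\Sigma/r)=r^{p-q-2m}\TP(\Sigma)$, and the exponent is positive. By scaling and repeated doubling it suffices to find $\eta_0$ such that $2$ is admissible whenever $1$ is admissible and $\TP(\Sigma)\le\eta_0$.

If there is no such $\eta_0$, there are $\Sigma_k$ with $\TP(\Sigma_k)\to0$ for which $1$ is admissible, while the condition for the radius $2$ fails at the point $0$, with $T_0\Sigma_k=\R^m$. Take any points $x_k\in\Sigma_k\cap C_2$. Along a subsequence $x_k$ and $T_{x_k}\Sigma_k$ converge. By \eqref{eq:patch} and Morrey's inequality, the graph patches of radius $\frac12$ at $0$ and at $x_k$ converge in $C^1$ to flat discs $D_0\subset\R^m$ and $D$. By Fatou's lemma the tangent-point integrand vanishes almost everywhere on $D_0\times D$. Therefore $D\subset\R^m$.

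So the height over $\R^m$ and the tilt of the tangent planes tend to zero uniformly on $\Sigma_k\cap C_2$. For large $k$ the projection $\Sigma_k\cap C_2\to B_2$ is then a proper local diffeomorphism, hence a covering. Its fibre over $0$ lies in $C_1$ and is thus a single point. Hence $\Sigma_k\cap C_2$ is a graph of small slope, a contradiction.
\end{proof}

\subsection{Strong convergence of the patches}
\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma \ref{lem:patch} there is $r>0$ such that $8r$ is admissible for all $\Sigma_k$. Choose a maximal $r/2$-separated subset $\{x_k^i\}_i$ of $\Sigma_k$. The balls of radius $r/4$ about these points are disjoint, and each contains a part of $\Sigma_k$ of measure at least $cr^m$. So the number of points is bounded. As $\Sigma_k$ is connected and contains $0$, the sets $\Sigma_k$ are uniformly bounded.

Pass to a subsequence along which the number of points is constant, the rigid motions $g_k^i$ belonging to $(x_k^i,T_{x_k^i}\Sigma_k)$ converge, and $\Sigma_k$ converges to a connected compact set $\Sigma$ in Hausdorff distance. By \eqref{eq:patch} the graph functions $u^i_k$ are bounded in $W^{1+s,q}(B_{4r})$. We may assume that they converge in $C^1(\overline{B_{4r}})$ to functions $u^i\in W^{1+s,q}(B_{4r})$. The limiting cylinders $g^i(C_r)$ cover $\Sigma$, and in each of them $\Sigma$ is the graph of $u^i$. By \eqref{eq:graph} and Lemma \ref{lem:taylor}, $\Sigma\in\mathcal S$.

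Fix $i$, drop it from the notation, and use the coordinates given by $g_k^i$. Let $v_k=u_k-u$. It remains to prove that $[Dv_k]_{B_r}\to0$. Choose $\eta\in C_c^\infty(B_{3r})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{2r}$. Define
\[
h_k(x,u_k(x))=(0,\eta(x)v_k(x))\qquad\text{for }x\in B_{4r},
\]
and $h_k=0$ on the rest of $\Sigma_k$. The support of $h_k$ has distance at least $r$ from $\Sigma_k\setminus C_{4r}$. On the patch, $\nabla h_k$ is the product of $D(\eta v_k)$ and a smooth function of $Du_k$. Hence $\|h_k\|_{\Sigma_k}$ is bounded.

The variation replaces $u_k$ by $u_k+t\eta v_k$. The derivative of the volume is $O(\|v_k\|_{C^1})$. The same holds for the energy of the pairs of points that do not both lie in $C_{4r}$. Indeed, such a pair is only affected if its points are at least $r$ apart, and there the integrand is a $C^1$-function of the points and tangent planes, because $q>1$. The remaining pairs contribute $\|N(u_k+t\eta v_k)\|^q$ in $L^q(B_{4r}\times B_{4r},\nu)$, which is differentiable in $t$ by \eqref{eq:graph} and Lemma \ref{lem:taylor}. So the first variation exists, and the hypothesis gives
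\begin{equation}\label{eq:test}
\ip{J(N(u_k)),DN(u_k)(\eta v_k)}\to0.
\end{equation}

Next,
\[
R(\eta v_k)(x,y)-\eta(x)Rv_k(x,y)=(\eta(y)-\eta(x))(v_k(y)-v_k(x))+v_k(x)R\eta(x,y).
\]
This is $O(\|v_k\|_{C^1}|x-y|^2)$, so it tends to zero in $L^q(\nu)$ because $p<2q+m$. Also $Mv_k\to0$ uniformly. As in the proof of Proposition \ref{prop:conv} we obtain, in $L^q(\nu)$,
\[
N(u_k)-N(u)=G(Mu)Rv_k+o(1),\qquad DN(u_k)(\eta v_k)=\eta(x)\,G(Mu)Rv_k+o(1).
\]
The sequence $N(u_k)$ is bounded and converges pointwise to $N(u)$. By \eqref{eq:test}, Lemma \ref{lem:S} applies with the measure $\eta(x)\,d\nu$. It shows that $G(Mu)Rv_k\to0$, and hence $Rv_k\to0$, in $L^q(B_{2r}\times B_{2r},\nu)$. Lemma \ref{lem:taylor} gives $[Dv_k]_{B_r}\to0$.
\end{proof}

\appendix
\section{Equivalent seminorms}\label{app}

The next lemma is a localized variant of the estimates behind the energy space characterizations in \cite{Bl12,BRa,BRb}.

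\begin{lemma}\label{lem:semi}
For every knot energy, \eqref{eq:semi} holds for all continuous $f$ with $[f]<\infty$.
\end{lemma}
\begin{proof}
For $\delta\le1$ let $\|\cdot\|_\delta$ be the norm of $L^\rho(\T\times(0,\delta),\ell^{-1-s\rho}du\,d\ell)$. It is invariant under the shifts $u\mapsto u+t\ell$, and
\begin{equation}\label{eq:dilate}
\|k(u,t\ell)\|_\delta\le t^s\|k(u,\ell)\|_\delta\qquad\text{for every function $k$ and }0<t\le1.
\end{equation}
Let $k(u,\ell)=f_{[u,u+\ell]}-f(u)$. By Minkowski's inequality and \eqref{eq:dilate}, $\|k\|_\delta\le[f]_\delta<\infty$.

\emph{Upper bounds.} Choose $s'\in(0,s)$ with $s'>\frac1\rho-\frac14$. The Sobolev--Poincar\'e inequality for $W^{s',\rho}\hookrightarrow L^4$ on $I=[u,u+\ell]$ reads
\[
\big((|f-f_I|^4)_I\big)^{\rho/4}\le C\ell^{s'\rho-1}\iint_{I\times I}\frac{|f(x)-f(y)|^\rho}{|x-y|^{1+s'\rho}}\,dx\,dy.
\]
The integral of the right side against $\ell^{-1-s\rho}du\,d\ell$ is at most
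\[
C\int_0^\delta\ell^{-1-(s-s')\rho}\int_0^\ell\frac{\|f(\cdot+t)-f\|^\rho_{L^\rho}}{t^{1+s'\rho}}\,dt\,d\ell\le C[f]^\rho_\delta,
\]
by Fubini's theorem. With the bound for $k$, this shows that $\big((|f-f(u)|^4)_{[u,u+\ell]}\big)^{1/4}$ has $\|\cdot\|_\delta$-norm at most $C[f]_\delta$. The same holds for $[u-\ell,u]$. By \eqref{eq:dilate}, $\|\omega_{(u,\ell,\lambda)}(f)\|_\delta\le C[f]_\delta$ uniformly in $\lambda$. Since $\kappa$ is finite and $[f]_1^\rho\le2[f]^\rho$, both upper bounds follow.

\emph{Lower bound.} Let $\delta\le\frac12$. We claim that $\|k\|_\delta\le C\|\Delta f\|_{L^\rho(Z_\delta)}$. For $\TP^{(p,q)}$ this holds because $k(u,\ell)=\Delta_{(u,\ell,0)}f$. For $\intM^{(p,q)}$ and $E^{\alpha,p}$, respectively, we have
\[
k(u,\ell)-k(u,\lambda\ell)=(1-\lambda)\Delta_{(u+\lambda\ell,\ell,\lambda)}f,\qquad|k(u,\ell)-k(u,\ell/2)|\le\sqrt2\,|\Delta_{(u,\ell,0)}f|.
\]
By \eqref{eq:dilate} this gives
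\[
(1-\lambda^s)\|k\|_\delta\le\|\Delta_{(u,\ell,\lambda)}f\|_\delta,\qquad(1-2^{-s})\|k\|_\delta\le\sqrt2\,\|\Delta_{(u,\ell,0)}f\|_\delta.
\]
In the first case we integrate the $\rho$-th power over $\lambda\in[\frac13,\frac23]$. This proves the claim.

Applying the claim to $x\mapsto f(-x)$ and using the symmetry of $\kappa$, we get the same bound for $\tilde k(u,\ell)=f(u+\ell)-f_{[u,u+\ell]}$. Finally, $f(u+\ell)-f(u)=k(u,\ell)+\tilde k(u,\ell)$.
\end{proof}

\end{document}
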